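\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cD{\mathcal{D}}
\def\bF{\mathbf{F}}
\def\bB{\mathbf{B}}

\title{The Erd\H{o}s--Rothschild problem for Schur triples with many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa_{r,G}$ be the largest number of $r$-colorings without a monochromatic solution of $a+b=c$ that a subset of a finite abelian group $G$ can have. H\`an and Jim\'enez studied this quantity for at most seven colors and asked about arbitrary $r$. We solve the problem asymptotically for many colors.

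For every large abelian group of order $n$ we show that $\kappa_{r,G}^{1/n}=h(G)r+O(1)$, where $h(G)$ is an entropy of the sum-free sets of $G$. For groups of prime order we also determine the second term:
\[
\kappa_{r,\Z_p}^{1/p}=\frac r3-\Big(\frac{\pi e^{-\gamma}}{6\sqrt3}+o(1)\Big)\frac1{\log\log r}
\]
whenever $r\to\infty$ and $r=p^{o(1)}$. For groups of type I($q$), with $q$ arbitrary and $r$ large, we locate up to a constant factor the threshold at which the extremal sets become covered by largest sum-free sets: the group needs to have $\Theta_q(r)$ of them.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite abelian group of order $n$ and logarithms are natural. A \emph{Schur triple} is a solution $(a,b,c)$ of $a+b=c$, and a set without Schur triples is \emph{sum-free}. A coloring is \emph{sum-free} if all its color classes are. We write $\kappa_r(A)$ for the number of sum-free colorings of $A\subset G$ with colors from $[r]=\{1,\dots,r\}$, and
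\[
\kappa_{r,G}=\max_{A\subset G}\kappa_r(A).
\]
A set attaining this maximum is called \emph{extremal}. The problem of finding $\kappa_{r,G}$ and the extremal sets was introduced by H\`an and Jim\'enez~\cite{HJ} as an additive version of a question of Erd\H{o}s and Rothschild.

Let $\mu(G)$ be the size of a largest sum-free set in $G$. The group is of \emph{type I($q$)} if $q$ is the least prime divisor of $n$ congruent to $2$ modulo $3$. In this case $\mu(G)=(\frac13+\frac1{3q})n$. In every group
\[
r^{\mu(G)}\le \kappa_{r,G}\le r^n .
\]
H\`an and Jim\'enez proved that the lower bound is attained for $r=2,3$ in large groups of type I($q$). For even order they treated $r=4,5$, and also $r=6,7$ when there are enough largest sum-free sets. In each case the extremal sets are unions of largest sum-free sets. They asked what happens for arbitrary $r$ and for arbitrary groups of type~I($q$).

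We study these questions for large $r$. The leading term is given by the following parameter. For a probability distribution on the sum-free subsets of $G$, let $f(x)$ be the probability that the random set contains $x$. Put
\[
h(G)=\max\Big(\prod_{x\neq0}f(x)\Big)^{1/(n-1)},
\]
where the maximum is over all such distributions.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that for every $r\ge2$ and every abelian group $G$ of sufficiently large order $n$,
\[
\big|\kappa_{r,G}^{1/n}-h(G)\,r\big|\le C .
\]
\end{theorem}

Unlike $\mu(G)/n$, the parameter $h(G)$ varies among groups of the same type I($q$).

\begin{proposition}\label{prop:h}
We always have $\frac14\le h(G)\le\frac{\mu(G)}{n-1}$, with equality on the right if $G$ has prime exponent. If $q\equiv2\pmod 3$ is prime and $t\ge1$, then, as the prime $p$ tends to infinity,
\[
h(\Z_q^t\times\Z_p)\longrightarrow\Big(\frac13+\frac1{3q}\Big)\big(1+q^{t-1}\big)^{-1/q^t}.
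\]
\end{proposition}

Our main result concerns groups of prime order, where Theorem~\ref{thm:all} gives $r/3+O(1)$. The natural sum-free sets in $\Z_p$ are the dilates of the middle third,
\[
B_a=\{x\in\Z_p\colon p/3<(ax\bmod p)<2p/3\},\qquad a\neq0 .
\]
Reserving an independent random dilate for each color gives $(r/3-1/3+o(1))^p$ colorings. This is not optimal. The loss of $1/3$ can be made to tend to zero, but only very slowly, and we determine the exact rate. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:prime}
Let $p$ tend to infinity through primes and let $r=r(p)$ satisfy $r\to\infty$ and $r=p^{o(1)}$. Then
\[
\kappa_{r,\Z_p}^{1/p}=\frac r3-\frac{c+o(1)}{\log\log r},
\qquad\text{where}\quad c=\frac{\pi e^{-\gamma}}{6\sqrt3}=0.1697\ldots
\]
If in addition $r\ge(\log p)^{1+\eps}$ for some fixed $\eps>0$, then the same formula holds for $\kappa_r(\Z_p\setminus\{0\})^{1/p}$.
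\end{theorem}

Since $r$ may grow arbitrarily slowly, this includes the classical regime in which first $p$ and then $r$ tends to infinity. The optimal construction uses dilates $B_a$ whose multipliers $a$ form a set that is almost invariant under multiplication by small primes congruent to $2$ modulo $3$.

Our last result describes the extremal sets in groups of type I($q$). Let $qG=\{qx\colon x\in G\}$ and $N=|G/qG|$. By Theorem~\ref{thm:DY} below, $G$ has $\Theta_q(N)$ largest sum-free sets, and none of them meets $qG$.

\begin{theorem}\label{thm:typeI}
For every prime $q\equiv2\pmod3$ there is $C_q$ such that the following holds for all $r\ge C_q$. Let $G$ be a type I($q$) group of sufficiently large order $n$, let $N=|G/qG|$, and let $A\subset G$ be extremal.
\begin{enumerate}
\item If $N\ge C_qr$, then there are largest sum-free sets $L_1,\dots,L_r$ with $A\subset L_1\cup\dots\cup L_r$. Moreover, $A$ contains all but $o(n)$ of the elements that lie in $L_i$ for at least two indices $i$, and
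\[
\kappa_{r,G}=e^{o(n)}\prod_{x\in L_1\cup\dots\cup L_r}|\{i\colon x\in L_i\}| .
\]
\item If $N\le r/25$, then $\Omega_r(n)$ elements of $A$ lie in no largest sum-free set.
\end{enumerate}
\end{theorem}

\subsection{Related results}
The original Erd\H{o}s--Rothschild problem asks for the $n$-vertex graph with the most $r$-edge-colorings free of monochromatic $K_k$. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} solved it for $r=2,3$. They also showed that the base of the exponential is asymptotic to $r(k-2)/(k-1)$ as $r\to\infty$, and Theorem~\ref{thm:all} is an additive counterpart of that result. For triangles and $4\le r\le 7$ see~\cite{PY,Botler,PS}. Liu, Sharifzadeh and Staden~\cite{LSS} treated sum-free colorings of subsets of $\{1,\dots,n\}$ for $r\le5$. The reduction to tuples of sum-free sets in Section~\ref{sec:outline} is taken from~\cite{HJ,LSS}. The quantity $-\log h(G)$ is the entropy of a convex corner in the sense of~\cite{CKLMS}.

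Several ideas in the proofs come from other problems. Random dilates of the middle third were used by Erd\H{o}s~\cite{Erdos} and by Alon and Kleitman~\cite{AK} to find large sum-free subsets. In the same context Bourgain~\cite{Bourgain} used the Fourier series~\eqref{eq:fourier} and sifted small primes out of it. The variance of a sum of dilates is a GCD sum twisted by a character. The \emph{maximum} of the untwisted sum over $r$ integers has order $r(\log\log r)^2$ by a theorem of G\'al~\cite{Gal}, and the sharp constant is due to Lewko and Radziwi\l\l~\cite{LR}. Our construction adapts G\'al's sets of divisors. What we need is the \emph{minimum} of the twisted sum, in a form that holds modulo $p$ and survives the passage to arbitrary sum-free sets. A different minimization problem for GCD sums is studied in~\cite{BMT}.

\section{Outline of the proofs and a stability theorem}\label{sec:outline}

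Write $\log^+s=\log\max\{s,1\}$. For a tuple $\bF=(F_1,\dots,F_r)$ of subsets of $G$ define
\[
S(x)=S_{\bF}(x)=|\{i\colon x\in F_i\}|,\qquad \Lambda(\bF)=\frac1n\sum_{x\in G}\log^+S(x).
\]
The tuple is \emph{sum-free} if every $F_i$ is. Let $\Lambda_r=\Lambda_r(G)$ be the maximum of $\Lambda$ over sum-free $r$-tuples. A coloring \emph{respects} $\bF$ if its $i$th class lies in $F_i$ for all $i$.

\begin{observation}\label{obs}
At most $e^{n\Lambda(\bF)}$ colorings of a given set respect $\bF$. If $\bF$ is sum-free, then $\kappa_r(F_1\cup\dots\cup F_r)\ge e^{n\Lambda(\bF)}$. Deleting one element from one $F_i$ lowers $\Lambda(\bF)$ by at most $1/n$.
\end{observation}

We use Green's removal lemma and two container theorems.

\begin{theorem}[Green~\cite{Green}]\label{thm:removal}
For every $\eps>0$ there is $\delta>0$ such that any subset of $G$ with at most $\delta n^2$ Schur triples can be made sum-free by deleting at most $\eps n$ elements.
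\end{theorem}

\begin{theorem}\label{thm:containers}
For $n$ sufficiently large there is a family $\cF$ of subsets of $G$ such that every sum-free set lies in a member of $\cF$, and
\begin{enumerate}
\item $\log|\cF|=o(n)$ and each member of $\cF$ has $o(n^2)$ Schur triples;
\item if $G=\Z_p$, then $\log|\cF|\le p^{4/5}$ and each member has at most $p^{7/4}$ Schur triples.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition~2.1]{GR}. Part (2) follows from \cite[Corollary~3.6]{ST}, which for $3$-uniform hypergraphs says the following. Suppose there are $n$ vertices, the average degree is $d$, the maximum codegree is $\Delta_2$, and $\eps,\tau>0$ are small and satisfy $4\Delta_2/(d\tau)+2/(d\tau^2)\le\eps/72$. Then there are $\exp(O(n\tau\log\frac1\tau\log\frac1\eps))$ sets, each spanning at most an $\eps$-fraction of the edges, such that every independent set lies in one of them. The hypergraph of Schur triples with distinct entries in $\Z_p$ has $d=\Theta(p)$ and $\Delta_2\le3$, and we take $\tau=p^{-1/4}$ and $\eps=p^{-1/3}$.

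\begin{lemma}\label{lem:reduction}
Fix $r$ and $\eps>0$, let $n$ be sufficiently large, and let $A\subset G$ be extremal. There are tuples $\bF$ and $\bF^*$, with $F_i^*\subset F_i\subset A$ and $\bF^*$ sum-free, such that at least $e^{(\Lambda_r-\eps)n}$ sum-free colorings of $A$ respect $\bF$, and
\[
\Lambda(\bF)\le\Lambda_r+\eps,\qquad \Lambda(\bF^*)\ge\Lambda_r-2\eps .
\]
Furthermore, $\Lambda_r\le\frac1n\log\kappa_{r,G}\le\Lambda_r+2\eps$.
\end{lemma}

\begin{proof}
Observation~\ref{obs} gives $\kappa_{r,G}\ge e^{n\Lambda_r}$. Since $|\cF|^r\le e^{\eps n}$, some tuple in $\cF^r$ is respected by at least $e^{-\eps n}\kappa_{r,G}$ sum-free colorings of $A$. Intersect its members with $A$ to obtain $\bF$. By Theorem~\ref{thm:removal} we can delete at most $\eps n/r$ elements from each $F_i$ to obtain a sum-free tuple $\bF^*$. All assertions follow from
\[
\Lambda_r-\eps\le\tfrac1n\log\kappa_{r,G}-\eps\le\Lambda(\bF)\le\Lambda(\bF^*)+\eps\le\Lambda_r+\eps.\qedhere
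\]
\end{proof}

Theorem~\ref{thm:all} follows by comparing $S/r$ with the optimal function $f$ in the definition of $h(G)$. Theorem~\ref{thm:typeI} rests on the following stability result.

\begin{theorem}\label{thm:stability}
Let $q\equiv2\pmod3$ be prime and $\eta=\frac1{3q(q+1)}$. There is $C_q$ such that the following holds whenever $r\ge C_q$ and $G$ is of type I($q$) with $|G/qG|\ge C_qr$. If a sum-free $r$-tuple $\bF$ satisfies $\Lambda(\bF)>\Lambda_r-\eta/(2r)$, then $|F_i|>\mu(G)-\eta n$ for all $i$.
\end{theorem}

Theorem~\ref{thm:prime} requires $\Lambda$ to within $o(1/(r\log\log r))$. For the lower bound we make the variance of $S$ small. A matching lower bound on the variance would not prove the upper bound, for two reasons. The logarithm penalizes large positive deviations less than a quadratic does, and the $F_i$ need not be dilates of the middle third. We handle both by a duality argument. We construct a test function that correlates with $S$ as strongly as the optimal variance predicts and is \emph{uniformly} small. Uniform smallness makes the quadratic approximation accurate. It also ensures that any departure from the dilates loses more in size than it can gain in correlation.

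\section{Group theoretic and number theoretic facts}\label{sec:facts}

\begin{theorem}[Diananda and Yap~\cite{DY}]\label{thm:DY}
If $G$ is of type I($q$), then $\mu(G)=(\frac13+\frac1{3q})n$. Every largest sum-free set $L$ is a union of cosets of a subgroup of index $q$ and satisfies $L\cup(L+L)=G$.
\end{theorem}

\begin{lemma}[Green and Ruzsa {\cite[Lemmas~5.2 and~5.6]{GR}}]\label{lem:GR}
Let $F\subset G$ be sum-free.
\begin{enumerate}
\item If $|F|\ge n/3+s$ with $s>0$, then $F$ is disjoint from some subgroup of order at least $3s$.
\item If $G$ is of type I($q$) and $|F|>\mu(G)-\frac{n}{3q(q+1)}$, then $F$ lies in a largest sum-free set.
\end{enumerate}
\end{lemma}

The next lemma is a weak form of an observation from~\cite{AK}.

\begin{lemma}\label{lem:quarter}
In every finite abelian group there is a random sum-free set that contains each nonzero element with probability at least $1/4$.
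\end{lemma}

\begin{proof}
Take the preimage of $(\frac13,\frac23]$ under a uniformly random homomorphism to $\mathbb R/\Z$. An element of order $d\ge2$ lies in it with probability $(\lfloor 2d/3\rfloor-\lfloor d/3\rfloor)/d\ge1/4$.
\end{proof}

\subsection*{Groups of prime order}
Lev~\cite{Lev} proved that a sum-free subset of $\Z_p$ of size $s>0.33p$ lies in a dilate of the interval $[s,p-s]$. We need a version for containers with a polynomially small error.

\begin{lemma}\label{lem:rigid}
Let $p$ be a sufficiently large prime and let $F\subset\Z_p$ have at most $p^{7/4}$ Schur triples. Put $\delta=\frac13-\frac{|F|}p+p^{-1/10}$. Then $\delta\ge0$, and $|F\triangle B_a|\le1000\,\delta p$ for some $a\ne0$.
\end{lemma}

\begin{proof}
If $|F|\le0.332p$, then $\delta>10^{-3}$ and any $a$ will do. Otherwise Theorem~\ref{thm:removal} gives a sum-free $F^*\subset F$ with $|F^*|>0.331p$. By Lev's theorem we may dilate so that $F^*\subset[0.33p,0.67p]$. We show that $a=1$ then works.

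Let $F'$ be the set of $b\in F$ with $|F\cap(F-b)|\le p^{7/8}$. Counting Schur triples gives $|F\setminus F'|\le p^{7/8}$. Let $u\in[0,p/2]$ be the least integer such that $u$ or $-u$ lies in $F'$. Then
\[
F'\subset[u,p-u]\qquad\text{and}\qquad|F\cap(F-u)|\le p^{7/8}.
\]
If $u\le0.3p$, then $F^*\cup(F^*-u)$ has at most $0.64p+1$ elements. This forces $|F^*\cap(F^*-u)|\ge0.02p$, a contradiction. So $u>0.3p$.

If $u>p/3$, then $F'\subset B_1$ and $|F\setminus B_1|\le p^{7/8}$. If $u<p/3$, consider the $p-3u+1$ pairs $\{x,x+u\}$ with $u\le x\le p-2u$. They are disjoint and lie in $[u,p-u]$, and at most $p^{7/8}$ of them are contained in $F$. Hence $|F'|\le u+p^{7/8}$, so $u\ge|F|-2p^{7/8}$ and
\[
|F\setminus B_1|\le p^{7/8}+2(p/3-u+1)\le2(p/3-|F|)+O(p^{7/8}).
\]
In both cases $|F|\le p/3+O(p^{7/8})$, which gives $\delta\ge0$, and
\[
|F\triangle B_1|=2|F\setminus B_1|+|B_1|-|F|\le5\delta p.\qedhere
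\]
\end{proof}

From now on $\ell$ denotes a prime and $\chi$ is the nontrivial Dirichlet character modulo $3$. Let $I=(\frac13,\frac23)\subset\mathbb R/\Z$. For $\theta\ne\pm\frac13$ we have
\begin{equation}\label{eq:fourier}
1_I(\theta)=\frac13-\frac{\sqrt3}\pi\sum_{k\ge1}\frac{\chi(k)}k\cos2\pi k\theta .
\end{equation}
Let $P_y$ be the product of the primes $\ell\le y$ with $\ell\equiv2\pmod3$. Mertens' theorem and the convergent Euler product for $L(1,\chi)=\pi/(3\sqrt3)$ give
\begin{equation}\label{eq:mertens}
\Pi(y):=\prod_{\ell\mid P_y}\frac{\ell-1}{\ell+1}
=\prod_{\ell\le y,\ \ell\ne3}\frac{1-1/\ell}{1-\chi(\ell)/\ell}
\sim\frac{3e^{-\gamma}}{2\log y}\cdot\frac{\pi}{3\sqrt3}=\frac{3c}{\log y}.
\end{equation}

Given nonzero $a_1,\dots,a_r\in\Z_p$, not necessarily distinct, and $u\in\Z_p$, define
\[
\rho(u)=|\{(i,j,s)\in[r]^2\times\{\pm1\}\colon a_j=sua_i\}| .
\]
Then $\rho(0)=0$, $\rho(1)\ge r$ and $\sum_u\rho(u)=2r^2$. The next lemma says that $r$ residues cannot be nearly invariant under many primes much larger than $\log r$. This is the source of the $\log\log r$ in Theorem~\ref{thm:prime}.

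\begin{lemma}\label{lem:largeprimes}
Fix $0<\eps<\frac1{10}$ and let $r\to\infty$ with $r=p^{o(1)}$. Put $y=(\log r)^{1+4\eps}$ and $K=\exp((\log r)^2)$. Let $\mathcal R$ be the set of positive integers $k\le K$ that have a prime factor greater than $y$. Then, uniformly in $u$ and $a_1,\dots,a_r$,
\[
\sum_{k\in\mathcal R}\frac{\rho(uk)}k=o(\rho(1)).
\]
\end{lemma}

\begin{proof}
Let $R(X)=\max_{v\in\Z_p}\sum_{X<\ell\le2X}\rho(v\ell)$. Write $k=\ell k'$, where $\ell$ is the largest prime factor of $k$. Then $\ell\in(X,2X]$ for some $X=2^iy\le K$ with $i\ge0$. The sum of $1/k'$ over all $k'$ without prime factors above $2X$ is $O(\log X)$. So it suffices to show that
\begin{equation}\label{eq:dyadic}
\sum_{X}\frac{\log X}{X}R(X)=o(\rho(1)).
\end{equation}
We always have $R(X)\le2r^2(X/p+1)$. Hence the terms with $X>r^3$ contribute $O\big(r^2(\log K)^2/p+(\log r)/r\big)=o(1)$.

Now let $y\le X\le r^3$. Let $\varphi(a)$ be the number of pairs $(i,s)\in[r]\times\{\pm1\}$ with $sa_i=a$. Then $\varphi$ is supported on at most $2r$ residues and $\sum_a\varphi(a)\varphi(va)=2\rho(v)$. For a multiplicative character $\psi$ modulo $p$ put $\widehat\varphi(\psi)=\sum_a\varphi(a)\psi(a)$. Orthogonality gives, for $v\ne0$,
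\[
\frac{\rho(v)}{\rho(1)}=\sum_\psi\nu(\psi)\psi(v),\qquad\text{where}\quad
\nu(\psi)=\frac{|\widehat\varphi(\psi)|^2}{2\rho(1)(p-1)} .
\]
Here $\nu$ is a probability measure, and $\nu(\psi)\le2r/(p-1)$ by the Cauchy--Schwarz inequality.

Put $j=\lceil\log(2r)/(\eps\log X)\rceil$. For large $r$ we have $j\le\log r$ and $(2X)^j\le r^6(2r)^{2/\eps}<p$. So two products of $j$ primes from $(X,2X]$ are congruent modulo $p$ only if they have the same factors. By H\"older's inequality and orthogonality,
\[
\frac{R(X)}{\rho(1)}\le\Bigg(\frac{2r}{p-1}\sum_\psi\Big|\sum_{X<\ell\le2X}\psi(\ell)\Big|^{2j}\Bigg)^{1/(2j)}
\le(2r\,j!\,X^j)^{1/(2j)}\le X^{(1+\eps)/2}\sqrt{\log r}.
\]
These $X$ therefore contribute $O\big(\rho(1)\,y^{-(1-\eps)/2}\log y\,\sqrt{\log r}\big)$ to~\eqref{eq:dyadic}. This is $o(\rho(1))$ because $(1+4\eps)(1-\eps)>1$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:all}, Proposition~\ref{prop:h} and Theorem~\ref{thm:stability}}

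We begin with an estimate for random tuples.

\begin{lemma}\label{lem:binomial}
There is an absolute constant $C_0$ such that every binomial random variable $Y$ with mean $\lambda>0$ satisfies $\E\log^+Y\ge\log\lambda-C_0/\lambda$.
\end{lemma}

\begin{proof}
Let $X=Y/\lambda-1$. Then
\[
\log^+Y\ge\log\lambda+X-X^2-1_{Y<\lambda/2}\log^+\lambda .
\]
Indeed, $\log(1+X)\ge X-X^2$ for $X\ge-\frac12$, and for $X<-\frac12$ the right side is negative. Now use $\E X=0$, $\E X^2\le1/\lambda$ and the Chernoff bound $\PP(Y<\lambda/2)\le e^{-\lambda/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $f$ attain $h=h(G)$, and write $\E_x$ for the average over $x\ne0$. By Lemma~\ref{lem:quarter} we have $h\ge\frac14$, so $f(x)>0$ for $x\neq 0$. For a sum-free set $F$, the function $t\mapsto\E_x\log((1-t)f+t1_F)$ on $[0,1)$ is largest at $t=0$. Its derivative at $0$ gives the first inequality in
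\begin{equation}\label{eq:dual}
\E_x\frac{1_F(x)}{f(x)}\le1,\qquad \E_x\frac1{f(x)}\le4 .
\end{equation}
The second follows by averaging the first over the random set of Lemma~\ref{lem:quarter}.

For any sum-free $r$-tuple and any $x\ne0$ we have
\[
\log^+S(x)\le\log(1+S(x))\le\log(rf(x))+\frac{1+S(x)}{rf(x)}-1 .
\]
Averaging, and using~\eqref{eq:dual} and $S(0)=0$, we obtain $\Lambda_r\le\log(hr)+4/r$.

Conversely, sample $F_1,\dots,F_r$ independently from the optimal distribution. Then $S(x)$ is binomial with mean $rf(x)$. By Lemma~\ref{lem:binomial} and~\eqref{eq:dual}, some outcome satisfies $\E_x\log^+S(x)\ge\log(hr)-4C_0/r$. Hence $\Lambda_r\ge\log(hr)-4C_0/r-(\log r)/n$. Lemma~\ref{lem:reduction} with $\eps=1/r$ now gives $\kappa_{r,G}^{1/n}=hr\,e^{O(1/r)}=hr+O(1)$ for large $n$.
\end{proof}

The next two proofs use the following distribution. Let $G$ be of type I($q$), and put $\alpha=\mu(G)/n$ and $N=|G/qG|$. Fix a largest sum-free set of $\Z_q$, and let $L$ be its preimage under a uniformly random nonzero homomorphism $G\to\Z_q$. Then $L$ is a largest sum-free set of $G$, and
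\begin{equation}\label{eq:randomL}
\PP(x\in L)=\frac{\alpha}{1-1/N}\qquad\text{for all }x\notin qG .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
The two bounds follow from Lemma~\ref{lem:quarter} and the AM--GM inequality. In a group of prime exponent the automorphisms act transitively on the nonzero elements. So a random automorphic image of a largest sum-free set gives equality.

Let $G=\Z_q^t\times\Z_p$, so that $qG\cong\Z_p$ and $N=q^t$. Put $w=1+q^{t-1}1_{qG}$. We claim that every sum-free $F$ satisfies
\[
\frac1n\sum_{x\in F}w(x)=\frac{|F|}n+\frac{|F\cap qG|}{qp}\le\alpha+o(1).
\]
If $|F|\le n/3+n/\sqrt p$, this holds because $|F\cap qG|\le(p+1)/3$. Otherwise Lemma~\ref{lem:GR}(1) shows that $F$ misses a subgroup of index less than $p$. Such a subgroup contains $qG$, so the claim holds again. The AM--GM inequality, applied to $wf$, gives $h(G)\le(\alpha+o(1))(1+q^{t-1})^{-1/q^t}$.

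For the reverse inequality, with probability $3\alpha/(1+q^{t-1})<1$ take the preimage of a random $B_a\subset\Z_p$, and otherwise take the set $L$ from~\eqref{eq:randomL}. A direct computation gives $f(x)=\alpha/w(x)+o(1)$ whenever the $\Z_p$-coordinate of $x$ is nonzero. On the remaining $q^t-1$ nonzero elements $f$ is bounded away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $M=r\alpha/(1-1/N)$, so that $r/3\le M\le r$. We take $C_q\ge4/\eta$, which ensures that $1/N\le\eta/(4M)$. Write $\E'$ for $\frac1n\sum_{x\notin qG}$, and let
\[
\omega(s)=\log M+s/M-1-\log^+s .
\]
Since $M$ is large, $\omega(s)\ge0$ for all integers $s\ge0$.

We first show that $S$ is concentrated around $M$. Taking $r$ independent copies of the set in~\eqref{eq:randomL} and using Lemma~\ref{lem:binomial}, we get
\[
\Lambda_r\ge(1-1/N)\log M-C_0/M .
\]
Let $b$ be the number of indices $i$ with $|F_i|\le(\alpha-\eta)n$. By Lemma~\ref{lem:GR}(2) all the other sets miss $qG$, so $S\le b$ on $qG$. Moreover $\E'S\le r\alpha-\eta b$. Therefore
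\[
\Lambda(\bF)\le\Big(1-\frac1N\Big)\log M-\frac{\eta b}M-\E'\omega(S)+\frac bN
\le\Big(1-\frac1N\Big)\log M-\E'\omega(S).
\]
As $\Lambda(\bF)\ge\Lambda_r-1/M$, we conclude that
\begin{equation}\label{eq:conc}
M\,\E'\omega(S)\le C_0+1 .
\end{equation}

Suppose now that $|F_1|\le(\alpha-\eta)n$. Put $S_1=S-1_{F_1}$ and $\Delta=\log^+(S_1+1)-\log^+S_1\in[0,1]$. Let $\eps=\eta/(8C_0+16)$. If $M$ is large in terms of $\eps$, then at every point
\[
|M\Delta-1|\le\eps+\eps M\omega(S).
\]
To see this, note that the left side is at most $\eps$ when $|S/M-1|\le\eps/4$. When $S\le\sqrt M$, it is at most $M$, while $\omega(S)\ge\frac12\log M-1\ge1/\eps$. In the remaining case it is at most $2\sqrt M$, while $\omega(S)$ is bounded below by a positive constant depending only on $\eps$.

Together with~\eqref{eq:conc} this gives $\E'|M\Delta-1|\le\eta/8$. Replacing $F_1$ by any largest sum-free set $L$ therefore increases $\Lambda$ by at least
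\[
\E'[1_L\Delta]-\E'[1_{F_1}\Delta]-\frac1N
\ge\frac{\alpha-\eta/8}M-\frac{\alpha-\eta+\eta/8}M-\frac\eta{4M}
=\frac\eta{2M}\ge\frac\eta{2r}.
\]
The new tuple has value greater than $\Lambda_r$, a contradiction.
\end{proof}

\section{Groups of prime order: proof of Theorem~\ref{thm:prime}}

In this section $M=r/3$. Since $r=p^{o(1)}$, every error of the form $r^{O(1)}p^{-\Omega(1)}$ is negligible. We have to prove that
\begin{equation}\label{eq:goal}
\frac1p\log\kappa_{r,\Z_p}=\log M-\frac{c+o(1)}{M\log\log r}.
\end{equation}

\subsection{The lower bound}
Let $y=\log r/(\log\log r)^2$ and $t=\lceil\log\log r\rceil$. Let $\cD$ be the set of divisors of $P_y^{t-1}$ and let $m=|\cD|$. Since $P_y\le4^y$, both $m$ and the elements of $\cD$ are at most $r^{o(1)}$. For $\theta\in\mathbb R/\Z$ put
\[
Y(\theta)=\sum_{d\in\cD}1_I(d\theta).
\]
Let $\theta$ be uniform, so that $Y$ has mean $m/3$. If $d,d'\in\cD$ and $d/d'=a/b$ in lowest terms, then by~\eqref{eq:fourier} the covariance of $1_I(d\theta)$ and $1_I(d'\theta)$ is
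\[
\frac3{2\pi^2}\sum_{k\ge1}\frac{\chi(ak)\chi(bk)}{abk^2}=\frac29\cdot\frac{\chi(ab)}{ab}.
\]
Consequently
\begin{align*}
\operatorname{Var}Y&=\frac29\prod_{\ell\mid P_y}\ \sum_{0\le i,j<t}\Big(-\frac1\ell\Big)^{|i-j|}\\
&=\frac{2m}9\prod_{\ell\mid P_y}\Big(\frac{\ell-1}{\ell+1}+O\Big(\frac1{t\ell}\Big)\Big)
=\Big(\frac29+o(1)\Big)m\,\Pi(y),
\end{align*}
because $\sum_{\ell\le y}1/\ell=o(t)$. The function $Y$ is a step function with $r^{o(1)}$ steps and values in $[0,m]$. So its mean and variance change by only $r^{o(1)}/p$ if we take $\theta=u/p$ with $u$ uniform in $\Z_p\setminus\{0\}$.

Choose $\lfloor r/m\rfloor$ independent uniform nonzero residues $u$, and for each of them take the $m$ sets $B_{du}$ with $d\in\cD$. Complete these to an $r$-tuple $\bB$ with fewer than $m$ further independent random dilates. Fix $x\ne0$ and put $X=S_{\bB}(x)/M-1$. Then $S_{\bB}(x)$ is a sum of at most $r$ independent variables with values in $[0,m]$, and
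\[
\E X=O(p^{-1/2}),\qquad \E X^2=(2+o(1))\,\Pi(y)/r .
\]
By Hoeffding's inequality, $|X|\le r^{-1/3}$ outside an event of probability at most $\exp(-r^{1/3-o(1)})$. This event contributes negligibly, since $|X|\le2$ and $0\le\log^+S_{\bB}(x)\le\log r$. Outside it we have $\log^+S_{\bB}(x)=\log M+X-(\frac12+o(1))X^2$. Using~\eqref{eq:mertens} we obtain
\[
\E\,\Lambda(\bB)=\log M-(1+o(1))\frac{\Pi(y)}{3M}=\log M-\frac{c+o(1)}{M\log\log r}.
\]
By Observation~\ref{obs} this proves the lower bound in~\eqref{eq:goal}.

Hoeffding's inequality also gives $\PP(S_{\bB}(x)=0)\le\exp(-r^{1-o(1)})$ for $x\ne0$. If $r\ge(\log p)^{1+\eps}$, then by the union bound the sets in $\bB$ cover $\Z_p\setminus\{0\}$ with probability at least $1-r^{-2}$. As $0\le\Lambda(\bB)\le\log r$, some covering outcome has value at least $\E\,\Lambda(\bB)-r^{-2}\log r$. So the same lower bound holds for $\kappa_r(\Z_p\setminus\{0\})$.

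\subsection{The upper bound}
By Theorem~\ref{thm:containers}(2) and Observation~\ref{obs},
\[
\frac1p\log\kappa_{r,\Z_p}\le\max_{\bF\in\cF^r}\Lambda(\bF)+rp^{-1/5}.
\]
Fix $\bF\in\cF^r$. All estimates below are uniform in $\bF$, and $\E$ denotes the average over $x\in\Z_p$. Let $\delta_i$ and $a_i$ be given by Lemma~\ref{lem:rigid} for $F_i$. Put $D=\sum_i\delta_i\ge0$ and $T=\sum_i1_{B_{a_i}}$. Then
\begin{equation}\label{eq:ST}
\E S=M-D+rp^{-1/10},\qquad \E|S-T|\le1000D .
\end{equation}

\smallskip
\noindent\emph{Step 1: duality.}
Let $g\colon\Z_p\to\mathbb R$ satisfy $\E g=0$ and $\|g\|_\infty\le10^{-3}$. At every point
\[
\log^+S\le\log M+\frac{(1-g)S}M-1-\log(1-g).
\]
For $S\ge1$ this is the inequality $\log \xi\le \xi-1$, and for $S=0$ it holds because $M$ is large. By~\eqref{eq:ST},
\[
\E[(1-g)S]\le M-D+rp^{-1/10}-\E[gT]+1000D\|g\|_\infty\le M+rp^{-1/10}-\E[gT].
\]
Since $-\log(1-g)\le g+g^2/2+|g|^3$, we obtain
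\begin{equation}\label{eq:test}
\Lambda(\bF)\le\log M-\frac{\E[gT]}M+\Big(\frac12+\|g\|_\infty\Big)\E g^2+3p^{-1/10}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the test function.}
Fix $0<\eps<\frac1{10}$ and an integer $z\ge1$. From now on $y$ and $K$ are as in Lemma~\ref{lem:largeprimes}. Let $\cU$ be the set of integers $m\in[z]$ all of whose prime factors are congruent to $1$ modulo $3$, including $m=1$. Put
\[
Z=\sum_{m\in\cU}\frac1{m^2},\qquad \sigma=\sum_{d\mid P_y}\frac1d=\prod_{\ell\mid P_y}\Big(1+\frac1\ell\Big),
\]
and note that $\sigma\to\infty$. Inside the arguments of $w$, $v$ and $\rho$, division is performed in $\Z_p$. Define
\[
w(x)=\sum_{i=1}^r\cos\frac{2\pi a_ix}p,\qquad
v(x)=\sum_{m\in\cU}\frac{w(mx)}m,\qquad
g_0(x)=\sum_{d\mid P_y}\frac{v(x/d)}d .
\]
These functions have mean zero. For $u,u'\in\Z_p$ with $u'\ne0$ we have
\begin{equation}\label{eq:corr}
\E[w(ux)w(u'x)]=\tfrac12\rho(u/u').
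\end{equation}
Since $\rho\ge0$, it follows that
\begin{equation}\label{eq:Q}
Q:=\E v^2=\frac12\sum_{j,m\in\cU}\frac{\rho(j/m)}{jm}\ge\frac{Z\rho(1)}2\ge\frac{3ZM}2 .
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:norms}
\E g_0^2\le\sigma^2Q,\qquad\|g_0\|_\infty\le\sigma zr .
\end{equation}

\smallskip
\noindent\emph{Step 3: the correlation with $T$.}
We claim that
\begin{equation}\label{eq:claim}
-\E[g_0T]\ge(1-o(1))\frac{\sqrt3}\pi\,Q .
\end{equation}
By~\eqref{eq:fourier} we have $T(x)=M-\frac{\sqrt3}\pi\sum_{k\ge1}\chi(k)w(kx)/k$ for every $x$. Hence, by~\eqref{eq:corr},
\begin{equation}\label{eq:pairing}
-\E[g_0T]=\frac{\sqrt3}{2\pi}\sum_{m\in\cU}\frac{J_m}m,\qquad\text{where}\quad
J_m=\sum_{d\mid P_y}\sum_{k\ge1}\frac{\chi(k)\rho(kd/m)}{kd}.
\end{equation}
The sequence $k\mapsto\chi(k)\rho(kd/m)$ has period $3p$. By the Chinese remainder theorem its sum over a period is $0$, and the sum of its absolute values over a period is $4r^2$. By partial summation, the terms of $J_m$ with $kd>K$ contribute $O(r^2P_y/K)=o(1)$.

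Group the remaining terms according to $j=kd$. Since $\chi(\ell)=-1$ for $\ell\mid P_y$,
\[
\sum_{d\mid\gcd(j,P_y)}\chi(j/d)=\begin{cases}\chi(j)&\text{if }\gcd(j,P_y)=1,\\0&\text{otherwise.}\end{cases}
\]
Therefore
\[
J_m=\sum_{\substack{j\le K\\ \gcd(j,P_y)=1}}\frac{\chi(j)\rho(j/m)}j+o(1).
\]
Every $j\in\cU$ occurs in this sum with $\chi(j)=1$. If $j$ occurs with $\chi(j)=-1$, then it has a prime factor congruent to $2$ modulo $3$, and this factor exceeds $y$. So Lemma~\ref{lem:largeprimes} bounds the negative terms, and
\[
J_m\ge\sum_{j\in\cU}\frac{\rho(j/m)}j-o(\rho(1)).
\]
Substituting this into~\eqref{eq:pairing} and using~\eqref{eq:Q} proves~\eqref{eq:claim}.

\smallskip
\noindent\emph{Step 4: conclusion.}
Take
\[
g=-\frac{\sqrt3}{\pi M\sigma^2}\,g_0\qquad\text{and put}\qquad V=\frac{3Q}{\pi^2M^2\sigma^2}.
\]
By~\eqref{eq:norms} we have $\|g\|_\infty=O(z/\sigma)=o(1)$ and $\E g^2\le V$. By~\eqref{eq:claim} we have $\E[gT]/M\ge(1-o(1))V$. Now~\eqref{eq:test} and~\eqref{eq:Q} yield
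\[
\Lambda(\bF)\le\log M-\Big(\frac12-o(1)\Big)V+3p^{-1/10}\le\log M-(1-o(1))\frac{9Z}{4\pi^2\sigma^2M}.
\]
Let $Z_\infty=\prod_{\ell\equiv1\,(3)}(1-\ell^{-2})^{-1}$, which is the limit of $Z$ as $z\to\infty$. Since $\prod_{\ell\ne3}(1-\ell^{-2})^{-1}=4\pi^2/27$, we have
\[
\sigma^2\,\Pi(y)=\prod_{\ell\mid P_y}(1-\ell^{-2})\longrightarrow\frac{27Z_\infty}{4\pi^2}.
\]
Together with~\eqref{eq:mertens} this gives
\[
\frac{9Z}{4\pi^2\sigma^2}\sim\frac Z{Z_\infty}\cdot\frac{\Pi(y)}3\sim\frac Z{Z_\infty}\cdot\frac c{(1+4\eps)\log\log r}.
\]
As $z$ is arbitrarily large and $\eps$ arbitrarily small, the upper bound in~\eqref{eq:goal} follows. It also bounds $\kappa_r(\Z_p\setminus\{0\})$, so the proof of Theorem~\ref{thm:prime} is complete.\qed

\section{Extremal sets: proof of Theorem~\ref{thm:typeI}}

Let $\eta$ and $C_q\ge12$ be as in Theorem~\ref{thm:stability}. Let $\eps>0$ be sufficiently small in terms of $q$ and $r$, and let $\bF$ and $\bF^*$ be the tuples that Lemma~\ref{lem:reduction} provides for $A$.

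\begin{proof}[Proof of part (1)]
Since $\Lambda(\bF^*)\ge\Lambda_r-2\eps$, Theorem~\ref{thm:stability} applies to $\bF^*$. By Lemma~\ref{lem:GR}(2) there are largest sum-free sets $L_i\supset F_i^*$, and $|L_i\setminus F_i^*|<\eta n\le n/(9q)$.

Suppose that some $x\in A$ lies in no $L_i$, and fix $j\in[r]$. By Theorem~\ref{thm:DY} we have $x\in L_j+L_j$, and $L_j$ is a union of cosets of a subgroup of order $n/q$. So at least $n/q$ elements $a$ satisfy $a,x-a\in L_j$. At least $n/(2q)$ of them satisfy $a,x-a\in F_j^*$. They give at least $n/(4q)$ disjoint sets $\{a,x-a\}\subset F_j$, each of size one or two and none containing $x$.

If $x$ has color $j$ in a sum-free coloring, then none of these sets is entirely of color $j$. This excludes one of the at most $r^2$ colorings of each such set that respect $\bF$. The argument applies to every possible color of $x$. Hence the number of sum-free colorings of $A$ respecting $\bF$ is at most
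\[
(1-r^{-2})^{n/(4q)}e^{n\Lambda(\bF)}\le\exp\Big(\Big(\Lambda_r+\eps-\frac1{4qr^2}\Big)n\Big).
\]
For $\eps<1/(8qr^2)$ this contradicts Lemma~\ref{lem:reduction}. Thus $A\subset L_1\cup\dots\cup L_r$.

Finally,
\[
\Lambda_r-2\eps\le\Lambda(\bF^*)\le\Lambda(L_1,\dots,L_r)\le\Lambda_r .
\]
As $\eps$ can be arbitrarily small, Lemma~\ref{lem:reduction} gives the formula for $\kappa_{r,G}$. Each element outside $A$ that lies in $L_i$ for at least two indices contributes at least $(\log2)/n$ to $\Lambda(L_1,\dots,L_r)-\Lambda(\bF^*)$. So there are at most $3\eps n$ such elements.
\end{proof}

\begin{proof}[Proof of part (2)]
No largest sum-free set meets $qG$, so it suffices to show that $|A\cap qG|>\eps n$. Suppose not. Deleting $qG$ from every member of $\bF^*$ gives a sum-free tuple that misses $qG$ and has value at least $\Lambda_r-(r+2)\eps$.

For any tuple, the decreases in $\Lambda$ caused by dropping a single member add up to
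\[
\frac1n\sum_{x\colon S(x)\ge2}S(x)\log\frac{S(x)}{S(x)-1}\le2\log2 .
\]
So we can drop three members, one after another, at a total cost of at most $6\log2/(r-2)<5/r$. By Lemma~\ref{lem:quarter}, the group $qG$ has a sum-free subset with at least $(n/N-1)/4$ elements. Adding three copies of this set increases $\Lambda$ by at least
\[
\frac{(n/N-1)\log3}{4n}\ge\frac1{4N}>\frac6r
\]
when $n$ is large. We obtain a sum-free $r$-tuple of value greater than $\Lambda_r-(r+2)\eps+1/r$. This is impossible for $\eps<1/(r(r+2))$.
\end{proof}

\section{Concluding remarks}

Our results are asymptotic in the number of colors. We do not obtain the exact growth rate of $\kappa_{r,G}$ for any particular $r$. In Theorem~\ref{thm:typeI}(1) the best arrangement of $L_1,\dots,L_r$ remains a finite optimization problem, which we have not solved. It would also be interesting to know whether that theorem extends to all $r\ge4$.

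The assumption $r=p^{o(1)}$ in Theorem~\ref{thm:prime} is used most seriously in Lemma~\ref{lem:largeprimes}, where products of small primes must remain distinct modulo $p$. We do not know whether the constant $c$ changes when $r$ is a small power of $p$.

Finally, Theorem~\ref{thm:all} determines $\kappa_{r,G}^{1/n}$ up to a bounded additive error in every group, and Theorem~\ref{thm:prime} identifies this error for prime order. The corresponding question for $\Z_q^t$, with $q$ fixed and $t\to\infty$, is not settled by our argument. Its test function is uniformly small only because $\sigma\to\infty$, and this has no analogue for a fixed modulus.

\begin{thebibliography}{99}

\bibitem{ABKS} N.~Alon, J.~Balogh, P.~Keevash and B.~Sudakov, \emph{The number of edge colorings with no monochromatic cliques}, J. London Math. Soc. 70 (2004), 273--288.

\bibitem{AK} N.~Alon and D.~J.~Kleitman, \emph{Sum-free subsets}, in: A Tribute to Paul Erd\H{o}s, Cambridge University Press, 1990, 13--26.

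\bibitem{Botler} F.~Botler, J.~Corsten, A.~Dankovics, N.~Frankl, H.~H\`an, A.~Jim\'enez and J.~Skokan, \emph{Maximum number of triangle-free edge colourings with five and six colours}, Acta Math. Univ. Comenian. 88 (2019), 495--499.

\bibitem{Bourgain} J.~Bourgain, \emph{Estimates related to sumfree subsets of sets of integers}, Israel J. Math. 97 (1997), 71--92.

\bibitem{BMT} R.~de la Bret\`eche, M.~Munsch and G.~Tenenbaum, \emph{Small G\'al sums and applications}, arXiv:1906.12203.

\bibitem{CKLMS} I.~Csisz\'ar, J.~K\"orner, L.~Lov\'asz, K.~Marton and G.~Simonyi, \emph{Entropy splitting for antiblocking corners and perfect graphs}, Combinatorica 10 (1990), 27--40.

\bibitem{DY} P.~H.~Diananda and H.~P.~Yap, \emph{Maximal sum-free sets of elements of finite groups}, Proc. Japan Acad. 45 (1969), 1--5.

\bibitem{Erdos} P.~Erd\H{o}s, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

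\bibitem{Gal} I.~S.~G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde 23 (1949), 13--38.

\bibitem{Green} B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. 15 (2005), 340--376.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. 147 (2005), 157--188.

\bibitem{HJ} H.~H\`an and A.~Jim\'enez, \emph{Maximum number of sum-free colorings in finite abelian groups}, arXiv:1710.08352.

\bibitem{Lev} V.~F.~Lev, \emph{Large sum-free sets in $\Z/p\Z$}, Israel J. Math. 154 (2006), 221--233.

\bibitem{LR} M.~Lewko and M.~Radziwi\l\l, \emph{Refinements of G\'al's theorem and applications}, Adv. Math. 305 (2017), 280--297.

\bibitem{LSS} H.~Liu, M.~Sharifzadeh and K.~Staden, \emph{On the maximum number of integer colourings with forbidden monochromatic sums}, Electron. J. Combin. 28 (2021), P1.59.

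\bibitem{PS} O.~Pikhurko and K.~Staden, \emph{Exact solutions to the Erd\H{o}s--Rothschild problem}, arXiv:2108.12789.

\bibitem{PY} O.~Pikhurko and Z.~B.~Yilma, \emph{The maximum number of $K_3$-free and $K_4$-free edge $4$-colorings}, J. London Math. Soc. 85 (2012), 593--615.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\end{thebibliography}

\end{document}
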